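\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hn}{{\mathbb{H}^n}}
\newcommand{\Dh}{\Delta_{\Hn}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]

\title{A short construction of a monotone solution that is not
one-dimensional in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and Main Results}

De Giorgi asked whether, for $N\le 8$, a bounded solution of
$$\Delta u+u(1-u^2)=0\quad\mbox{in }\R^N$$
that increases strictly in one direction must be a function of one
variable. The answer is yes for $N=2$ (Ghoussoub and Gui \cite{gg}) and
$N=3$ (Ambrosio and Cabr\'e \cite{ac}). Savin \cite{s} reached $N=8$ for
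solutions tending to $\pm1$ in the direction of monotonicity, and a
proof without this assumption is announced in \cite{o}. For $N\ge9$
there are counterexamples \cite{dkw}. If the limits $\pm1$ are uniform,
one-dimensional symmetry holds for every $N$; this is Gibbons'
conjecture, proved in \cite{bbg,bhm,fa}.

On the Heisenberg group $\Hn$ the corresponding equation is
\begin{equation}\label{eq}
\Dh u+f(u)=0\quad\mbox{in }\Hn .
\end{equation}
Birindelli and Prajapat \cite{bp} obtained the analogue of Gibbons'
conjecture in the directions orthogonal to the center. Birindelli and
Lanconelli \cite{bl} then showed that De Giorgi's conjecture fails in the
direction of the center. They solve Dirichlet problems in bounded
cylinders, using H\"older estimates up to the boundary and a principal
eigenfunction as lower barrier, and get monotonicity from a theorem
based on the sliding method. They then reflect the solutions, remove a
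singularity at the origin, let the cylinders exhaust the space, and find
the limits at infinity by an oscillation argument for an ordinary
differential equation. Birindelli and Valdinoci \cite{bv} adapted this
construction to the Grushin plane. We know of no other proof.

In this note we prove the theorem of \cite{bl} by a single monotone
iteration in the whole space, which needs none of these steps. There are
two observations. First, if one iterates the resolvent of $\Dh$ starting
from ${\rm sign}\,t$, every iterate is already odd and monotone in $t$.
Second, the elementary functions
$$\frac{2\theta}{\pi}\arctan\frac{t}{a+|z|^2},\qquad 0<\theta<1,\quad
a\mbox{ large},$$
are subsolutions in $\{t>0\}$. They keep the iterates away from zero,
and they also give the limits $\pm1$.

Monotone iteration is classical \cite{sa}, and it is used in \cite{bl}
on bounded domains. For saddle-shaped solutions, Cabr\'e and Terra
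\cite{ct} iterate downwards to a maximal solution, and Felipe-Navarro
and Sanz-Perela \cite{fn} iterate within a class of odd functions. The
preservation of monotone profiles by a translation invariant recursion
is familiar from the theory of travelling waves \cite{w}. The arctangent
above is the argument of $a+|z|^2+it$, whose modulus gives the extremals
of Jerison and Lee \cite{jl}.

\medskip
We now fix the notation. Points of $\Hn=\C^n\times\R$ are written
$\xi=(z,t)$, $z=x+iy$, and
$$(z,t)\circ(z',t')=\Big(z+z',\ t+t'+2\,{\rm Im}\sum_j
z_j\overline{z_j'}\Big).$$
Lebesgue measure is invariant under translations on either side. The
Kohn Laplacian is the left invariant operator
$$\Dh=\sum_{j=1}^n(X_j^2+Y_j^2),\qquad
X_j=\partial_{x_j}+2y_j\partial_t,\quad
Y_j=\partial_{y_j}-2x_j\partial_t .$$
It has degree two under the dilations
$\delta_\lambda(z,t)=(\lambda z,\lambda^2t)$. A function is {\em
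cylindrically symmetric} if it depends only on $|z|$ and $t$. For a
smooth $W=W(\rho,t)$, with $\rho=|z|^2$, the chain rule gives
\begin{equation}\label{cyl}
\Dh W=4\rho\,(W_{\rho\rho}+W_{tt})+4n\,W_\rho .
\end{equation}

Let $0<\alpha<1$ and let $k\ge0$ be an integer. The Folland--Stein space
$\Lambda^{k+\alpha}_\loc$ consists of the functions whose distributional
derivatives of order at most $k$ along the $X_j,Y_j$ are locally
$\alpha$-H\"older for the distance $|\eta^{-1}\circ\xi|_\Hn$, where
$|(z,t)|_\Hn=(|z|^4+t^2)^{1/4}$. Being continuous, these derivatives are
classical derivatives along the integral curves of the fields. In
particular, if $v\in\Lambda^{2+\alpha}_\loc$, then $\Dh v\ge0$ at a local
minimum of $v$, and $\partial_tv=-\frac14[X_1,Y_1]v$ exists and is
continuous.

We take two standard facts from the linear theory.

\medskip\noindent
{\bf (A)} {\em The heat kernel $p_\tau(z,t)$, $\tau>0$, of $\Dh$ is
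strictly positive, has integral one, and depends on $(z,t)$ only through
$|z|$ and $|t|$.} See \cite[Theorem 3.1]{fo}, \cite[Chapter IV]{vsc}, and
the explicit formula in \cite{ga}. Hence the resolvent kernel
$K=\int_0^\infty e^{-\tau}p_\tau\,d\tau$ has the same three properties,
and $(1-\Dh)K$ is the Dirac mass at the origin.

\medskip\noindent
{\bf (B)} {\em Let $v$ be continuous and $\Dh v=h$ in the sense of
distributions in an open set $\Omega$. If $h\in L^\infty_\loc(\Omega)$,
then $v\in\Lambda^\alpha_\loc(\Omega)$. If
$h\in\Lambda^{k+\alpha}_\loc(\Omega)$, then
$v\in\Lambda^{k+2+\alpha}_\loc(\Omega)$.} See \cite{fs} and
\cite[Theorems 5.15 and 6.1]{fo}.

\medskip
The result to be proved is the following.

\begin{thm}[Birindelli--Lanconelli]\label{main}
Suppose that $f:\R\to\R$ is locally Lipschitz and that

(H1) $f(-s)=-f(s)$ for all $s$,

(H2) $f(0)=f(1)=0$ and $f(s)>0$ for $0<s<1$,

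(H3) $f(s)/s$ has a positive limit as $s\to0$.

\noindent
Then some cylindrically symmetric function $u$, which belongs to
$\Lambda^{2+\alpha}_\loc(\Hn)$ for all $\alpha\in(0,1)$, solves
(\ref{eq}) at every point and satisfies
$$|u|<1,\qquad \partial_tu>0,\qquad
\lim_{t\to\pm\infty}u(z,t)=\pm1\quad\mbox{for each }z .$$
If $f$ is $C^\infty$, so is $u$.
\end{thm}

The solution we construct is odd in $t$, which makes the counterexample
of \cite{bl} immediate.

\begin{cor}
For $f(s)=s(1-s^2)$, this solution is not of the form
$U(\beta\cdot z+\nu t)$ with $\beta\in\R^{2n}$, $\nu\in\R$. Thus the
analogue of De Giorgi's conjecture fails for the central direction.
\end{cor}
{\bf Proof.} Suppose that it is. Then $\nu\ne0$, because $\partial_tu>0$.
Since $u$ vanishes exactly on $\{t=0\}$, we must have $\beta=0$. So $u$
depends on $t$ alone, and by (\ref{cyl}) the equation at $z=0$ reads
$f(u(0,t))=0$. This is false for $t>0$, where $0<u<1$.

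\bigskip\noindent
{\bf Remark 1.1} For $f(s)=s(1-s^2)$ the proof gives the explicit bound
$$u(z,t)\ge\frac{2\theta}{\pi}\arctan\frac{t}{4n(1-\theta^2)^{-1}+|z|^2}
\qquad(t>0,\ 0<\theta<1).$$

\noindent
{\bf Remark 1.2} In \cite[Remark 1.1]{bl} it is asked whether the limits
of the solution found there are uniform in $z$. For the solution found
here they are not; see Remark 2.1.

\section{Proof of Theorem 1.1}

If $v$ solves (\ref{eq}) with $\lambda^2f$ in place of $f$, then
$v\circ\delta_{1/\lambda}$ solves (\ref{eq}). So we may assume that the
Lipschitz constant of $f$ on $[-1,1]$ is at most $1/2$. Put
$g(s)=s+f(s)$. Then $g$ is odd, $g(1)=1$, and
\begin{equation}\label{g}
g(s')-g(s)\ge\tfrac12(s'-s)\qquad\mbox{for }-1\le s\le s'\le1 .
\end{equation}
Equation (\ref{eq}) becomes $(1-\Dh)u=g(u)$. We write $\Pi=\{t>0\}$ and
take any $\alpha\in(0,1)$.

\bigskip\noindent
{\bf First step.} {\em The iteration map and a maximum principle.}

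\medskip
Let $\A$ be the set of Borel functions $v:\Hn\to[-1,1]$ that are
cylindrically symmetric, odd in $t$ and nondecreasing in $t$. For
$v\in\A$ define
\begin{equation}\label{T}
\T v(\xi)=\int_\Hn g(v(\eta))\,K(\eta^{-1}\circ\xi)\,d\eta
=\int_\Hn g(v(\xi\circ\eta))\,K(\eta)\,d\eta .
\end{equation}
The two integrals agree because $K(\eta^{-1})=K(\eta)$.

\medskip\noindent
(P1) {\em $\T v\in\Lambda^\alpha_\loc(\Hn)$. If
$v\in\Lambda^\alpha_\loc(\Omega)$ for an open set $\Omega$, then
$\T v\in\Lambda^{2+\alpha}_\loc(\Omega)$ and $(1-\Dh)\T v=g(v)$ at every
point of $\Omega$.}

As the convolution of a bounded function with an integrable one, $\T v$
is bounded and continuous. By (A) it solves $\Dh\T v=\T v-g(v)$ in the
sense of distributions. The two claims follow from the two parts of (B),
since $g$ is Lipschitz on $[-1,1]$.

\medskip\noindent
(P2) {\em $\T$ maps $\A$ into $\A$.}

If $v\in\A$, then $g(v)\in\A$. The last integral in (\ref{T}) shows that
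$|\T v|\le1$. It also shows that $\T v$ is nondecreasing in $t$, because
increasing $t$ only increases the last coordinate of $(z,t)\circ\eta$.
The maps $(z,t)\mapsto(Sz,t)$, with $S$ unitary, and
$(z,t)\mapsto(\bar z,-t)$ are automorphisms of $\Hn$ that preserve $K$ and
the measure. Hence they commute with convolution by $K$, and
$$\T v(Sz,t)=\T v(z,t),\qquad \T v(\bar z,-t)=-\T v(z,t).$$
The unitary group is transitive on spheres, so $\T v$ is cylindrically
symmetric, and therefore odd in $t$.

\medskip\noindent
(P3) {\em Let $v\in\Lambda^{2+\alpha}_\loc(\Pi)$ be bounded and continuous
on $\overline\Pi$. If $v=0$ on $\partial\Pi$ and $(1-\Dh)v\ge0$ in $\Pi$,
then $v\ge0$ in $\Pi$.}

Let $b=4n+|z|^2+t$, so that $\Dh b=4n\le b$ in $\Pi$. For
$\varepsilon>0$ the function $v+\varepsilon b$ is positive on
$\partial\Pi$ and tends to $+\infty$ at infinity in $\overline\Pi$. If it
were negative somewhere, it would have a negative minimum in $\Pi$. There
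$(1-\Dh)(v+\varepsilon b)<0$, which is impossible. Now let
$\varepsilon\to0$.

\bigskip\noindent
{\bf Second step.} {\em For $\theta\in(0,1)$ set
$$c=\inf_{0<s\le\theta}\frac{f(s)}{s},\qquad a=\frac{4n}{c},\qquad
w_\theta(z,t)=\frac{2\theta}{\pi}\arctan\frac{t}{a+|z|^2}.$$
Then $0<w_\theta<\theta$ and $(1-\Dh)w_\theta\le g(w_\theta)$ in $\Pi$.}

\medskip
Note that $c>0$ by (H2) and (H3). Put $q=t/(a+\rho)$. The function
$\arctan q=\arg(a+\rho+it)$ is harmonic in $(\rho,t)$, so only the last
term of (\ref{cyl}) survives. For $t>0$ we get
$$-\Dh\arctan q=\frac{4n}{a+\rho}\cdot\frac{q}{1+q^2}
\le\frac{4n}{a}\arctan q .$$
Hence $-\Dh w_\theta\le c\,w_\theta\le f(w_\theta)$ in $\Pi$.

\bigskip\noindent
{\bf Third step.} {\em The sequence $u_0={\rm sign}\,t$,
$u_{k+1}=\T u_k$ converges to a solution $u\in\A$ of (\ref{eq}) with
limits $\pm1$ as $t\to\pm\infty$.}

\medskip
By (P2) every $u_k$ lies in $\A$. The function $u_0$ is constant in
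$\Pi$. So, by (P1), each $u_k$ with $k\ge1$ is continuous on $\Hn$, belongs
to $\Lambda^{2+\alpha}_\loc(\Pi)$ and solves $(1-\Dh)u_k=g(u_{k-1})$ in
$\Pi$. Being odd, it vanishes on $\partial\Pi$. We claim that
\begin{equation}\label{chain}
w_\theta\le u_k\le u_{k-1}\quad\mbox{in }\Pi,\qquad
\mbox{for all }k\ge1,\ 0<\theta<1 .
\end{equation}
In $\Pi$ we have $w_\theta\le u_0$ and $u_1\le u_0$, since $u_0=1$ there.
Moreover, for $k\ge1$,
\begin{align*}
(1-\Dh)(u_k-w_\theta)&\ge g(u_{k-1})-g(w_\theta),\\
(1-\Dh)(u_k-u_{k+1})&=g(u_{k-1})-g(u_k).
\end{align*}
As $g$ is increasing, (P3) shows that $w_\theta\le u_{k-1}$ implies
$w_\theta\le u_k$, and that $u_k\le u_{k-1}$ implies $u_{k+1}\le u_k$.
This proves (\ref{chain}) by induction.

By (\ref{chain}) and oddness, $u_k$ converges at every point to some
$u\in\A$. Dominated convergence in (\ref{T}) gives $u=\T u$. By (P1),
first $u\in\Lambda^\alpha_\loc(\Hn)$, and then
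$u\in\Lambda^{2+\alpha}_\loc(\Hn)$ and (\ref{eq}) holds everywhere. If $f$
is $C^\infty$, repeated use of (B) gives
$u\in\bigcap_k\Lambda^{k+\alpha}_\loc(\Hn)=C^\infty(\Hn)$.

Finally, $w_\theta\le u\le1$ in $\Pi$, and $w_\theta(z,t)\to\theta$ as
$t\to+\infty$. Since $\theta<1$ is arbitrary, $u(z,t)\to1$. The limit at
$-\infty$ follows by oddness.

\bigskip\noindent
{\bf Last step.} {\em We have $\partial_tu>0$ and $|u|<1$.}

\medskip
Let $D_\varepsilon u(z,t)=(u(z,t+\varepsilon)-u(z,t))/\varepsilon$ for
$\varepsilon>0$. This quotient is nonnegative, and $u=\T u$ together with
(\ref{g}) gives
$$D_\varepsilon u(\xi)\ge\frac12\int_\Hn
(D_\varepsilon u)(\xi\circ\eta)\,K(\eta)\,d\eta .$$
By Fatou's lemma,
$$\partial_tu(\xi)\ge\frac12\int_\Hn
(\partial_tu)(\xi\circ\eta)\,K(\eta)\,d\eta .$$
The function $\partial_tu$ is continuous and nonnegative, and it is not
identically zero because $u$ has limits $\pm1$. Since $K>0$, the integral
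is positive for every $\xi$. Thus $\partial_tu>0$, and with $|u|\le1$
this gives $|u|<1$. The theorem is proved.

\bigskip\noindent
{\bf Remark 2.1} For fixed $t$, $u(z,t)\to0$ as $|z|\to\infty$. To see
this, take $\zeta=\big(itz/(2|z|^2),0\big)$, which tends to the origin.
The point $(z,t)\circ\zeta$ lies on $\{t=0\}$, where $u$ vanishes. So
(\ref{T}) and the continuity of translations in $L^1$ give
$$|u(z,t)|\le\int_\Hn|K(\eta\circ\zeta)-K(\eta)|\,d\eta\to0 .$$
In particular the limits in Theorem \ref{main} are not uniform in $z$.

\end{document}
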